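\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remarks}{Remarks}[section]

\newcommand{\kf}{k_{\rm F}}
\newcommand{\BF}{B_{\rm F}}
\newcommand{\To}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Fermion-mediated interactions via a one-body rotation]{Fermion-mediated interactions in Bose-Fermi mixtures via a one-body rotation}
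\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ardenas, Miller, Mitrouskas and Pavlovi\'c compared the low-lying eigenvalues of a Bose-Fermi mixture at large Fermi momentum $\kf$ with those of an effective Bose Hamiltonian. We give a short, self-contained proof of their theorem in corrected form. A single rotation of the fermionic orbitals gives the upper and lower bounds together, and the required lattice sums follow from a volume count and the divisor bound. The error improves from $(\ln\kf)^{5/3}\kf^{-1/3}$ to $\kf^{-1/2+\delta}$, under weaker hypotheses. The correction is necessary: besides some constants, the original statement fails for excited states, because it omits the particle-hole excitations of the Fermi sea. We find the asymptotics of all the eigenvalues it concerns, and determine exactly which of them the Bose Hamiltonian alone describes.
\end{abstract}

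\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A particle immersed in a Fermi sea polarizes it, and a second particle feels this polarization as a force. In ultracold Bose-Fermi mixtures the result is an attraction between the bosons. It was observed by DeSalvo et al.\ \cite{DeSalvo}, and it can be strong enough to destabilize a condensate.

C\'ardenas, Miller, Mitrouskas and Pavlovi\'c \cite{CMMP} studied this effect at the level of the many-body spectrum. The purpose of this note is to give a simpler proof of their main theorem. That theorem is not correct as printed, so we prove a corrected version and explain why the changes cannot be avoided.

\subsection{The model}
Let $\To^3=(\R/2\pi\Z)^3$. Given $\kf\ge1$, put
\[
\BF=\{q\in\Z^3:|q|\le\kf\},\qquad M=|\BF|,\qquad E_{\rm F}=\sum_{q\in\BF}q^2 .
\]
The state space of $N$ bosons and $M$ fermions is $\mathscr H=\mathscr H_{\rm B}\otimes\mathscr H_{\rm F}$, with $\mathscr H_{\rm B}=\bigotimes_{\rm sym}^NL^2(\To^3)$ and $\mathscr H_{\rm F}=\bigwedge^ML^2(\To^3)$. On it we consider
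\begin{equation}\label{eq:H}
H=h+\sum_{j=1}^M(-\Delta_{y_j})+\lambda\sum_{i=1}^N\sum_{j=1}^MV(x_i-y_j),
\end{equation}
where
\[
h=h_0+\frac1N\sum_{i<j}W(x_i-x_j),\qquad h_0=\sum_{i=1}^N(-\Delta_{x_i}).
\]
The coupling is
\begin{equation}\label{eq:lambda}
\lambda=2\pi\sqrt{\frac{\kappa}{N\kf}},\qquad 0<\kappa\le1 .
\end{equation}
The value $\kappa=1/(16\pi^3)$ gives the coupling $(4\pi N\kf)^{-1/2}$ of \cite{CMMP}.

In the same scaling of $\lambda$ with $\kf$, Mitrouskas and Pickl \cite{MP} derived an induced pair interaction for the dynamics of finitely many impurities. The spectral problem was taken up in \cite{CMMP}, which is the work closest to ours. There the upper bound comes from a perturbative trial state. The lower bound comes from completing a square, normal ordering the resulting quartic expression, and an a priori bound on the kinetic energy. Both rely on lattice point asymptotics from Christiansen's thesis \cite{Chr}. Our proof needs none of these steps.

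\subsection{Main results}
We write $\widehat V(k)=(2\pi)^{-3/2}\int_{\To^3}V(x)e^{-ik\cdot x}dx$ and $\widehat V_0=\widehat V(0)$.

\begin{condition}\label{cond}
The potentials are real and even, $V\in H^2(\To^3)$, and $W\in L^r(\To^3)$ for some $r\in(\frac32,\infty]$.
\end{condition}

The potentials may depend on $N$. All Hamiltonians are defined as quadratic forms on $H^1$ (see Appendix \ref{app}), and $\mu_1\le\mu_2\le\dots$ denote their eigenvalues, repeated according to multiplicity. The effective Bose Hamiltonian and the excitation energy of the free fermions are
\[
h^\eff=h_0+\frac1N\sum_{i<j}(W-\kappa\,V*V)(x_i-x_j),\qquad
\T=\sum_{j=1}^M(-\Delta_{y_j})-E_{\rm F}.
\]
We compare $H$ with the decoupled operator
\[
H^\eff=h^\eff\otimes1+1\otimes\T .
\]
The energy shift and the size of the potentials are recorded by
\begin{align*}
E_*&=E_{\rm F}+(2\pi)^{-3/2}\lambda NM\widehat V_0-\tfrac\kappa2\|V\|_{L^2}^2+\tfrac\kappa2N|\widehat V_0|^2,\\
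\Q&=1+\|W\|_{L^r}^{2r/(2r-3)}+\|V\|_{H^2}^2 .
\end{align*}

\begin{theorem}\label{thm}
Assume Condition \ref{cond} and let $0<\delta<\frac12$. There is $C>0$, depending only on $r$ and $\delta$, such that for all $\kf\ge1$ and $1\le n\le N$
\begin{equation}\label{eq:main}
\big|\mu_n(H)-E_*-\mu_n(H^\eff)\big|\le C\,(N\Q)^{3/2}\,\kf^{-1/2+\delta},
\end{equation}
provided $\kf^{1-2\delta}\ge CN\|V\|_{H^2}^2$.
\end{theorem}

The next statement says when $H^\eff$ can be replaced by $h^\eff$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm}, define $\varepsilon_n$ by
\[
\mu_n(H)=E_*+\mu_n(h^\eff)+\varepsilon_n .
\]
\begin{enumerate}
\item For every $n\le N$, $\varepsilon_n$ is at most the right side of \eqref{eq:main}.
\item If $\mu_n(h^\eff)\le\mu_1(h^\eff)+1$, in particular if $n=1$, the same bound holds for $|\varepsilon_n|$.
\item If $\mu_n(h^\eff)>\mu_1(h^\eff)+1$, then $\varepsilon_n\to\mu_1(h^\eff)+1-\mu_n(h^\eff)<0$ along $\kf=5^j$, $j\to\infty$, with all other data fixed.
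\end{enumerate}
\end{corollary}

For comparison, \cite[Theorem 1]{CMMP} takes $V\in H^4$ and $\lambda=(4\pi N\kf)^{-1/2}$, and asserts for all $n\le N$ that
\begin{equation}\label{eq:printed}
\mu_n(H)=E_{\rm F}+\lambda NM\widehat V_0-\tfrac12\|V\|_{L^2}^2-\tfrac12(N-2)|\widehat V_0|^2+\mu_n\big(h^\eff|_{\kappa=1}\big)+\varepsilon .
\end{equation}
The claimed error is $|\varepsilon|\le C\Q^2N^2(\ln\kf)^{5/3}\kf^{-1/3}$, with $H^4$ in place of $H^2$ in $\Q$, under the hypothesis $\kf(\ln\kf)^{-5}\ge C(nN\|V\|_{H^4}^2)^3$.

\begin{remarks}\leavevmode
\begin{itemize}
\item \emph{Excited states.} Formula \eqref{eq:printed} fails already for $V=W=0$. Take $N=n=8$ and $\kf$ an integer. The eigenvalues of $h_0$ begin with $0$, then $1$ six times, then $2$, so \eqref{eq:printed} gives $\mu_8(H)=E_{\rm F}+2+o(1)$. But moving one fermion from $(\kf,0,0)$ to $(\kf,1,0)$ also costs energy $1$, so $\mu_8(H)=E_{\rm F}+1$. The gap in the argument is in \cite[Proposition 5.2(2)]{CMMP}. The min-max principle is applied there to an operator that acts trivially on the fermions, and whose lowest eigenvalue therefore has infinite multiplicity. By Corollary \ref{cor}(3), the range in Corollary \ref{cor}(2) cannot be enlarged.

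\item \emph{Constants.} If $V$ is constant, the interaction in \eqref{eq:H} is the number $\lambda NMV$. Then \eqref{eq:main} holds with zero error, while \eqref{eq:printed} does not hold. Moreover, the coupling of \cite{CMMP} produces the potential $W-V*V/(16\pi^3)$. Indeed, the matrix elements \eqref{eq:u} carry a factor $(2\pi)^{-3/2}$, and the sum $D_1(k)$ in \eqref{eq:D} is asymptotic to $\pi\kf$ rather than $2\pi\kf$. Theorem \ref{thm} covers both repairs: one may keep the coupling ($\kappa=1/(16\pi^3)$) or keep the potential $W-V*V$ ($\kappa=1$).

\item \emph{Range and error.} The bound claimed for \eqref{eq:printed} vanishes at $\kf=1$, so we read $\ln\kf$ as $\ln(2\kf)$. For $\kf\ge2$ this changes only the constant. Already for $\delta=\frac16$, the hypothesis of Theorem \ref{thm} follows from that of \cite{CMMP}, and \eqref{eq:main} implies the error bound claimed there.

\item The stability-instability transition of \cite{CMMP} uses only $n=1$. It is therefore affected only through the constants.
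\end{itemize}
\end{remarks}

\subsection{Origin of the effective interaction}
For fixed boson positions $X=(x_1,\dots,x_N)$, the fermions are independent particles in a weak potential $U$. We rotate their orbitals by a unitary $e^{K}$ that removes, to first order, the matrix elements of $U$ across the Fermi surface. What remains is the free energy $\T$, the second-order energy $-\cE(X)$, and a small error. The function $-\cE(X)$ is the mediated interaction. The dependence of $K$ on $X$ causes a second small error in the kinetic energy of the bosons. One lemma controls both errors. Since the transformation is unitary, all eigenvalues are bounded from both sides at once.

The rotation is the classical one of Fr\"ohlich \cite{Fro} and Schrieffer and Wolff \cite{SW}, applied at fixed $X$ as in Born--Oppenheimer theory. For a rigorous use of such transformations in Fermi gases, see Lauritsen and Seiringer \cite{LS}. To first order, it maps product states to the trial states of \cite{CMMP}. The simplification here comes from performing it on the one-particle space, where it can be computed exactly in one line.

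\medskip
\noindent\textbf{Organization of the proof.} Section \ref{sec:2} defines the rotation. Section \ref{sec:3} deduces the main results from the estimates of Section \ref{sec:4} and the two-sided bound of Section \ref{sec:5}. The lattice sums are evaluated in Section \ref{sec:6}.

\medskip
\noindent\textbf{Convention.} Constants $C$, and those implied by $O(\cdot)$, depend at most on $r$ and $\delta$. Operator inequalities are meant as quadratic forms. Our small parameter is
\[
\theta=\sqrt N\,\|V\|_{H^2}\,\kf^{-1/2+\delta},
\]
and the hypothesis of Theorem \ref{thm} says that $\theta$ is below a suitable constant.

\section{Second quantization}\label{sec:2}

Let $e_p(y)=(2\pi)^{-3/2}e^{ip\cdot y}$. Let $P$ be the projection onto the span of $\{e_q:q\in\BF\}$, and $P^\perp=1-P$. We use the fermionic operators $a^*(f)$ and $a(f)$, both of norm $\|f\|$, and write $a_p=a(e_p)$. For a one-body operator $A$ with matrix elements $A_{pq}=\langle e_p,Ae_q\rangle$, the sum of its copies over the $M$ fermions is
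\[
\dG(A)=\sum_{p,q}A_{pq}\,a_p^*a_q .
\]
On $\mathscr H_{\rm F}$ the number of particles outside $\BF$ equals the number of holes inside:
\[
\cN=\sum_{p\notin\BF}a_p^*a_p=\sum_{q\in\BF}a_qa_q^* .
\]
Both $\cN$ and $\T$ are diagonal in the Slater determinants of plane waves. For $p\notin\BF$ and $q\in\BF$, the number $p^2-q^2$ is a positive integer. Pairing particles with holes therefore gives, as in \cite{CMMP},
\begin{equation}\label{eq:gap}
0\le\cN\le\T .
\end{equation}

\subsection{The rotation}
We view $\mathscr H$ as the space of symmetric $L^2$ functions of $X\in\To^{3N}$ with values in $\mathscr H_{\rm F}$. Let $U=U_X$ be the potential $\lambda\sum_iV(x_i-y)$ minus its mean over $y$. Then $U(y)=\sum_ku(k)e^{ik\cdot y}$ and $U_{pq}=u(p-q)$, where $u(0)=0$ and
\begin{equation}\label{eq:u}
u(k)=(2\pi)^{-3/2}\lambda\,\widehat V(k)\sum_{i=1}^Ne^{-ik\cdot x_i},\qquad k\ne0 .
\end{equation}
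Removing the constant terms from $H$ leaves
\begin{equation}\label{eq:HH}
\mathbb H\equiv H-E_{\rm F}-(2\pi)^{-3/2}\lambda NM\widehat V_0=h+\T+\dG(U).
\end{equation}

Split $U=U^{\rm d}+U^{\rm od}$, with $U^{\rm d}=PUP+P^\perp UP^\perp$. Define $K=K_X$ by
\[
K_{pq}=\frac{U_{pq}}{p^2-q^2}\quad\text{if exactly one of $p,q$ lies in $\BF$},
\]
and $K_{pq}=0$ otherwise. Then $K^*=-K$ and
\begin{equation}\label{eq:comm}
[K,-\Delta]=-U^{\rm od}.
\end{equation}
The second-order energy is
\[
\cE(X)=\sum_{p\notin\BF,\ q\in\BF}\frac{|U_{pq}|^2}{p^2-q^2}.
\]

For $q\in\BF$ we have $Ke_q=(-\Delta-q^2)^{-1}P^\perp Ue_q$, and $KP^\perp$ takes values in the range of $P$. Hence $K$ has finite rank, and $X\mapsto K_X$ is a $C^1$ map into the bounded operators from $L^2$ to $H^2$. It is also symmetric in $x_1,\dots,x_N$. Consequently
\[
(\mathbb S\Psi)(X)=\big(e^{K_X}\big)^{\otimes M}\Psi(X)
\]
defines a unitary operator on $\mathscr H$ that maps the form domain onto itself. At fixed $X$ it satisfies $\mathbb S\,\dG(A)\,\mathbb S^*=\dG(e^KAe^{-K})$.

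\section{Proof of Theorem \ref{thm} and Corollary \ref{cor}}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm}]
For small $\theta$, Proposition \ref{prop} compares $\mathbb S\mathbb H\mathbb S^*$ with $h-\cE+\T$, and Lemma \ref{lem:size} identifies $h-\cE$ with $h^\eff$ up to a constant. Together with \eqref{eq:HH} they give
\[
\pm\big(\mathbb S(H-E_*)\mathbb S^*-H^\eff\big)\le C\theta\big(h_0+\T+1+\sqrt N\|V\|_{H^2}\big).
\]
By Lemma \ref{lem:form} and $\T\ge0$, the right side is at most $C_1\theta\,(H^\eff+C_2N\Q)$. If $C_1\theta<1$, the min-max principle yields
\[
\big|\mu_n(H)-E_*-\mu_n(H^\eff)\big|\le C_1\theta\big(\mu_n(H^\eff)+C_2N\Q\big).
\]
The states with $0,1,\dots,n-1$ bosons at momentum $(1,0,0)$ and the others at rest show that $\mu_n(h_0)\le N$. Since $\T$ has the eigenvalue $0$, Lemma \ref{lem:form} gives $\mu_n(H^\eff)\le\mu_n(h^\eff)\le CN\Q$. Finally, $\theta\le(N\Q)^{1/2}\kf^{-1/2+\delta}$.
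\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The eigenvalues of $H^\eff$ are the sums $\mu_a(h^\eff)+\mu_b(\T)$. We have $\mu_1(\T)=0$, and $\mu_2(\T)\ge1$ by \eqref{eq:gap}. Therefore
\begin{equation}\label{eq:min}
\min\{\mu_n(h^\eff),\,\mu_1(h^\eff)+1\}\le\mu_n(H^\eff)\le\mu_n(h^\eff),
\end{equation}
and (1) and (2) follow from Theorem \ref{thm}.

Let $\kf=5^j$. The Gaussian integers $(2+i)^a(2-i)^{2j-a}$, $0\le a\le2j$, give $2j+1$ distinct points $q\in\Z^2\times\{0\}$ with $|q|=\kf$. Moving a fermion from any one of them to $(\kf,1,0)$ gives an eigenvector of $\T$ with eigenvalue $1$. So for $2j+1\ge n$ the first inequality in \eqref{eq:min} is an equality, and (3) follows.
\end{proof}

\section{Auxiliary estimates}\label{sec:4}

\subsection{Sum estimates}
For $k\in\Z^3\setminus\{0\}$ and $\alpha=1,2$, let
\begin{equation}\label{eq:D}
L(k)=\{p\in\Z^3:|p-k|\le\kf<|p|\},\qquad
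D_\alpha(k)=\sum_{p\in L(k)}\frac1{(p^2-(p-k)^2)^\alpha}.
\end{equation}
The following lemma is proved in Section \ref{sec:6}.

\begin{lemma}\label{lem:sums}
For all $\kf\ge1$ and $k\ne0$,
\[
|D_1(k)-\pi\kf|\le C|k|^2\kf^{1/2+\delta},\qquad D_2(k)\le C|k|^2\kf^{2\delta}.
\]
\end{lemma}

It determines the size of the rotation and the form of $\cE$. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm and $\nabla$ for the gradient in $X$.

\begin{lemma}\label{lem:size}
Uniformly in $X$, we have $\|U\|_{L^\infty}+\|K\|_\HS+\|\nabla K\|_\HS\le C\theta$ and
\[
\cE(X)=\frac\kappa N\sum_{i<j}(V*V)(x_i-x_j)+\frac\kappa2\|V\|_{L^2}^2-\frac\kappa2N|\widehat V_0|^2+O\big(\theta\sqrt N\|V\|_{H^2}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lambda} and \eqref{eq:u},
\[
|u(k)|^2\le CN\kf^{-1}|\widehat V(k)|^2,\qquad |\nabla u(k)|^2\le C\kf^{-1}|k|^2|\widehat V(k)|^2 .
\]
Since $\sum_k|\widehat V(k)|\le C\|V\|_{H^2}$, this bounds $\|U\|_{L^\infty}$. Grouping the pairs $(p,q)$ according to $k=p-q$ gives
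\[
\|K\|_\HS^2+\|\nabla K\|_\HS^2=2\sum_{k\ne0}\big(|u(k)|^2+|\nabla u(k)|^2\big)D_2(k),\qquad
\cE=\sum_{k\ne0}|u(k)|^2D_1(k).
\]
By Lemma \ref{lem:sums}, the first sum is at most $C\theta^2$. Replacing $D_1(k)$ by $\pi\kf$ in the second costs at most $CN\|V\|_{H^2}^2\kf^{-1/2+\delta}$. Finally, $\pi\kf(2\pi)^{-3}\lambda^2=\kappa/(2N)$ and $(V*V)(x)=\sum_k|\widehat V(k)|^2e^{ik\cdot x}$, so
\[
\pi\kf\sum_{k\ne0}|u(k)|^2=\frac\kappa{2N}\sum_{i,j=1}^N\Big((V*V)(x_i-x_j)-|\widehat V_0|^2\Big).
\]
It remains to separate the terms $i=j$, for which $(V*V)(0)=\|V\|_{L^2}^2$.
\end{proof}

\subsection{Operator estimates}
The next lemma is a variant of the usual bounds on quadratic fermionic operators; compare \cite[Lemma 3.1]{BPS}.

\begin{lemma}\label{lem:op}
Fix $X$ and suppose that $\|K\|_\HS\le1$. Then
\begin{equation}\label{eq:diag}
\pm\dG(U^{\rm d})\le2\|U\|_{L^\infty}\,\cN .
\end{equation}
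Moreover, for every Hilbert--Schmidt operator $A$, every $s\in[0,1]$ and every $\psi\in\mathscr H_{\rm F}$,
\begin{equation}\label{eq:HS}
\big\|\big(\dG(e^{sK}Ae^{-sK})-\tr PA\big)\psi\big\|\le4\|A\|_\HS\,\|(\cN+1)^{1/2}\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
As $U_{pp}=0$, the anticommutation relations give
\[
\langle\psi,\dG(U^{\rm d})\psi\rangle=\sum_{p,q\notin\BF}U_{pq}\langle a_p\psi,a_q\psi\rangle-\sum_{p,q\in\BF}U_{pq}\langle a_q^*\psi,a_p^*\psi\rangle .
\]
Each sum is at most $\|U\|_{L^\infty}\langle\psi,\cN\psi\rangle$ in modulus. This proves \eqref{eq:diag}.

For \eqref{eq:HS}, first take $s=0$ and write $A=AP^\perp+PAP+P^\perp AP$. We have
\[
\dG(AP^\perp)=\sum_{q\notin\BF}a^*(Ae_q)\,a_q,\qquad
\dG(PAP)-\tr PA=-\sum_{p\in\BF}a(PA^*e_p)\,a_p^* .
\]
By the Cauchy--Schwarz inequality, each of these maps $\psi$ to a vector of norm at most $\|A\|_\HS\|\cN^{1/2}\psi\|$. In particular, $\dG(PA^*P^\perp)$ maps the sector $\cN=m+1$ to the sector $\cN=m$ with norm at most $\|A\|_\HS\sqrt{m+1}$. Its adjoint $\dG(P^\perp AP)$ obeys the same bound in the opposite direction. This proves \eqref{eq:HS} for $s=0$, with the constant $3$.

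For general $s$, apply this to $e^{sK}Ae^{-sK}$, which has the same Hilbert--Schmidt norm as $A$. The trace changes by at most $\|A\|_\HS$, because
\[
\|e^{-sK}Pe^{sK}-P\|_\HS\le s\,\|[P,K]\|_\HS=s\,\|K\|_\HS\le1 .\qedhere
\]
\end{proof}

\section{The two-sided bound}\label{sec:5}

\begin{proposition}\label{prop}
There is $C>0$ such that, whenever $C\theta\le1$,
\[
\pm\big(\mathbb S\,\mathbb H\,\mathbb S^*-(h-\cE+\T)\big)\le C\theta\,(h_0+\T+1).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:size} we may assume that $\theta\le1$ and $\|K\|_\HS\le1$ for all $X$. The Bose-Bose potential commutes with $\mathbb S$, so two terms remain.

\smallskip
\noindent\underline{The fermionic energy.} Fix $X$ and put $U_s=U^{\rm d}+sU^{\rm od}=(1-s)U^{\rm d}+sU$. Differentiating $e^{sK}(-\Delta+U_s)e^{-sK}$ in $s$ and using \eqref{eq:comm}, we obtain on $H^2(\To^3)$
\begin{equation}\label{eq:key}
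e^K(-\Delta+U)e^{-K}=-\Delta+U^{\rm d}+\int_0^1e^{sK}[K,U_s]e^{-sK}\,ds .
\end{equation}
Since $\|U_s\|\le\|U\|_{L^\infty}$, we have $\|[K,U_s]\|_\HS\le2\|U\|_{L^\infty}$. Also
\[
\tr P[K,U_s]=s\sum_{p\notin\BF,\ q\in\BF}\big(K_{qp}U_{pq}-U_{qp}K_{pq}\big)=-2s\,\cE ,
\]
which integrates to $-\cE$. Applying $\dG$ to \eqref{eq:key} therefore gives
\[
\mathbb S\big(\T+\dG(U)\big)\mathbb S^*-\T+\cE
=\dG(U^{\rm d})+\int_0^1\Big(\dG\big(e^{sK}[K,U_s]e^{-sK}\big)-\tr P[K,U_s]\Big)ds .
\]
By Lemma \ref{lem:op}, the right side lies between $\pm10\|U\|_{L^\infty}(\cN+1)$. By Lemma \ref{lem:size} and \eqref{eq:gap}, it lies between $\pm C\theta(\T+1)$.

\smallskip
\noindent\underline{The bosonic kinetic energy.} Duhamel's formula gives $\mathbb S\nabla\mathbb S^*=\nabla+\mathbb A$, where, for each of the $3N$ components,
\[
\mathbb A=\dG\big(e^K(\nabla e^{-K})\big)=-\int_0^1\dG\big(e^{sK}(\nabla K)e^{-sK}\big)\,ds .
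\]
Since $PKP=0$, we have $\tr P\nabla K=0$. We apply \eqref{eq:HS} to each component, sum the squares and integrate over $X$. With Lemma \ref{lem:size} and \eqref{eq:gap}, this gives $\|\mathbb A\Psi\|\le C\theta\|(\T+1)^{1/2}\Psi\|$. Hence, for $\Psi$ in the form domain,
\begin{align*}
\big|\langle\Psi,(\mathbb Sh_0\mathbb S^*-h_0)\Psi\rangle\big|
&=\big|\,\|\nabla\Psi+\mathbb A\Psi\|^2-\|\nabla\Psi\|^2\big|\\
&\le2\|\nabla\Psi\|\,\|\mathbb A\Psi\|+\|\mathbb A\Psi\|^2
\le C\theta\,\langle\Psi,(h_0+\T+1)\Psi\rangle .
\end{align*}
Adding the two estimates proves the proposition.
\end{proof}

\section{Lattice sums}\label{sec:6}

We use two textbook facts.
\begin{itemize}
\item The number $\tau(m)$ of divisors of $m$ is at most $C_\epsilon m^\epsilon$ for every $\epsilon>0$ \cite[Theorem 315]{HW}.
\item For positive integers $b$ and $m$, the equation $x^2+by^2=m$ has at most $6\tau(m)$ integer solutions.
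\end{itemize}
For the second, note that $x+y\sqrt{-b}$ generates an ideal of norm $m$ in the ring of integers of $\mathbf Q(\sqrt{-b})$. There are at most $\tau(m)$ such ideals, since at most two prime ideals lie above each prime, and there are at most six units.

The resulting bound for lattice points on circles in $\R^3$ is well known; see Bourgain and Rudnick \cite{BR}. Bounds of this kind are applied near the Fermi surface in \cite{CHN}, and particle-hole pairs are counted along lines parallel to $k$ in \cite{BNPSS}.

\begin{proof}[Proof of Lemma \ref{lem:sums}]
Put $d(p)=p^2-(p-k)^2=2p\cdot k-k^2$, which is a positive integer on $L(k)$. With $F(t)=\#\{p\in L(k):d(p)\le t\}$, we have
\begin{equation}\label{eq:layer}
D_\alpha(k)=\alpha\int_0^\infty F(t)\,t^{-\alpha-1}\,dt,\qquad F(t)=0\ \text{ for }t<1 .
\end{equation}
We estimate $F$ in two ways.

\smallskip
\noindent\underline{First step: the divisor bound.} We claim that
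\begin{equation}\label{eq:small}
F(t)\le C(\kf|k|)^\delta\,t^2 .
\end{equation}
If $p$ is counted by $F(t)$, then $1\le d(p)\le\lfloor t\rfloor$ and $\kf^2<p^2\le\kf^2+\lfloor t\rfloor$. So the pair $(p^2,p\cdot k)$ takes at most $t^2$ values. Fix one of them, and choose $a\in\Z^3$ orthogonal to $k$ with $0<|a|\le|k|$. Then $p$ is determined by the integers $x=p\cdot(k\times a)$ and $y=p\cdot a$. Expanding $p$ in the orthogonal basis $k,\,a,\,k\times a$ gives
\[
x^2+k^2y^2=a^2\big(k^2p^2-(p\cdot k)^2\big)\equiv m .
\]
Here $m$ is fixed, and $m\le4(\kf|k|)^6$ because $|p|\le\kf+|k|$. There is one solution if $m=0$. Otherwise there are at most $6\tau(m)\le C(\kf|k|)^\delta$. This proves \eqref{eq:small}.

\smallskip
\noindent\underline{Second step: the volume count.} We claim that, for all $t\ge0$,
\begin{equation}\label{eq:large}
F(t)=F_0(t)+O(k^2\kf),\qquad F_0(t)=\pi|k|\min\Big\{\frac{t^2}{4k^2},\,\kf^2\Big\}.
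\end{equation}
Let $\chi$ be the indicator function of $\BF$. On the set $\{d>0\}$, the indicator function of $L(k)$ is $\chi(p-k)-\chi(p)$. Summing over $0<d(p)\le t$, we find
\begin{align*}
F(t)&=\#\{q\in\BF:-k^2<2q\cdot k\le t-k^2\}-\#\{q\in\BF:k^2<2q\cdot k\le t+k^2\}\\
&=|\BF\cap\Sigma_0|-|\BF\cap\Sigma_t| ,
\end{align*}
where $\Sigma_t=\{q\in\R^3:t-k^2<2q\cdot k\le t+k^2\}$.

The slab $\Sigma_t$ is a fundamental domain for translation by $k$. Hence the unit cubes centered at its lattice points tile $\R^3/\Z k$. In this quotient, the cylinder of radius $\rho$ about the axis $\R k$ has volume $\pi|k|\rho^2$. The number of lattice points of $\Sigma_t$ in that cylinder, open or closed, thus lies between
\begin{equation}\label{eq:cyl}
\pi|k|(\rho-1)_+^2\qquad\text{and}\qquad\pi|k|(\rho+1)^2 .
\end{equation}

At height $z=q\cdot k/|k|$, the ball $|q|\le\kf$ has squared radius $(\kf^2-z^2)_+$, which is a $2\kf$-Lipschitz function of $z$. On $\Sigma_t$ we have $|z-t/(2|k|)|\le|k|/2$, so this squared radius differs by at most $\kf|k|$ from
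\[
\sigma_t=\big(\kf^2-t^2/(4k^2)\big)_+ .
\]
Within $\Sigma_t$, the ball therefore lies between the two cylinders with $\rho^2=(\sigma_t\pm\kf|k|)_+$, the smaller one open and the larger one closed. Both radii are at most $\kf+|k|$. So \eqref{eq:cyl} gives $|\BF\cap\Sigma_t|=\pi|k|\sigma_t+O(k^2\kf)$, and \eqref{eq:large} follows.

\smallskip
\noindent\underline{Conclusion.} Direct integration gives $\int_0^\infty F_0(t)t^{-2}dt=\pi\kf$. Since $F_0(t)\le t^2$, the two steps and \eqref{eq:layer} imply
\[
|D_1(k)-\pi\kf|\le C\int_0^\infty\min\big\{(\kf|k|)^\delta,\ k^2\kf\,t^{-2}\big\}\,dt
=2C\,|k|\,\kf^{1/2}(\kf|k|)^{\delta/2}.
\]
For $D_2$, we use \eqref{eq:small} when $1\le t\le\kf^2$, and $F(t)\le M\le C\kf^3$ when $t>\kf^2$. This gives $D_2(k)\le C(\kf|k|)^\delta(1+\ln\kf)$. Both bounds of the lemma follow.
\end{proof}

\appendix
\section{The bosonic form bound}\label{app}

The following estimate is standard, and a version of it appears in \cite{CMMP}.

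\begin{lemma}\label{lem:form}
We have $\pm(h^\eff-h_0)\le\frac12h_0+CN\Q$, and the same holds for $h$.
\end{lemma}

\begin{proof}
For $f\in H^1(\To^3)$, the H\"older, Sobolev and Young inequalities give
\[
\int|W||f|^2\le C\|W\|_{L^r}\|f\|_{L^2}^{2-3/r}\|f\|_{H^1}^{3/r}\le\|f\|_{H^1}^2+C\|W\|_{L^r}^{2r/(2r-3)}\|f\|_{L^2}^2 .
\]
Also $\|V*V\|_{L^\infty}\le\|V\|_{L^2}^2$. Applying the first bound in $x_i$ and in $x_j$ and averaging, we get
\[
\big(|W|+|V*V|\big)(x_i-x_j)\le\tfrac12(-\Delta_{x_i}-\Delta_{x_j})+C\Q .
\]
Now sum over $i<j$ and divide by $N$.
\end{proof}

Since $V$ is bounded, the KLMN theorem now defines $h$, $h^\eff$, $H$ and $H^\eff$ as self-adjoint operators with form domain $H^1$. Their resolvents are compact.

\end{document}
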